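\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mom}{\mathbf m}
\newcommand{\pa}{\partial}

\title{Global mild solutions and large-data regularity for the Anderson--Witting BGK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

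\begin{document}

\begin{abstract}
We show that the Anderson--Witting model of relativistic kinetic theory has global mild solutions in three space dimensions for initial data of any size in a weighted $L^\infty$ space. No symmetry or spatial decay is assumed, and vacuum and saturated states may occur. The collision frequency may be unbounded. For massive or massless fermions, it may grow like any power below $\frac13$ of the proper energy density. This is the whole energy-subcritical range, and it contains the conformal power $\frac14$. For the conformal frequency and nondegenerate data, the solution is unique and stays smooth for all time. In particular, the conformal relaxation-time equation of heavy-ion physics is globally well posed for large data. The proof combines the energy flux through light cones with a Pauli-type inequality on the sphere of directions.
\end{abstract}

\maketitle
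\tableofcontents

\section{Introduction}

\subsection{The Anderson--Witting equation}

This paper concerns the Cauchy problem for the relativistic relaxation model of Anderson and Witting \cite{AW74},
\begin{equation}\label{eq:AW}
\pa_tf+\hat p\cdot\nabla_xf=Q(f):=\nu(n_f,e_f)\frac{\langle U_f,\sfp\rangle}{p^0}\bigl(\calF(f)-f\bigr),\quad (t,x,p)\in(0,\infty)\times\R^3\times\R^3.
\end{equation}
The speed of light is one, $m\ge0$ is the rest mass, $\langle\cdot,\cdot\rangle$ is the Minkowski product of signature $(+,-,-,-)$, and
\[
p^0:=\sqrt{m^2+|p|^2},\quad \sfp:=(p^0,p),\quad \hat p:=\frac p{p^0}.
\]
A parameter $\hbar\ge0$ selects the statistics, which are Fermi--Dirac for $\hbar>0$ and classical for $\hbar=0$. We assume throughout that $(m,\hbar)\ne(0,0)$.

Call $f=f(p)$ \emph{admissible} if $f\ge0$, $\hbar f\le1$ and $(1+p^0)f\in L^1$. Its particle current, energy--momentum tensor, energy and momentum are
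\[
N_f:=\int\sfp f\,\frac{\mathrm dp}{p^0},\quad \sfT_f:=\int\sfp\otimes\sfp f\,\frac{\mathrm dp}{p^0},\quad E_f:=\int p^0f\dd p,\quad P_f:=\int pf\dd p,
\]
and we write $\mom_f:=(N_f,\sfT_f)$. We put $Q(0)=\calF(0)=0$ and $n_f=e_f=0$ at vacuum. If $f\ne0$, the Landau--Lifshitz velocity $U_f=(\gamma,u)$, with $\gamma=\sqrt{1+|u|^2}$, and the proper densities $e_f,n_f$ are defined by
\begin{equation}\label{eq:landau}
\int\sfp\,\langle U_f,\sfp\rangle f\,\frac{\mathrm dp}{p^0}=e_fU_f,\quad n_f:=\langle U_f,N_f\rangle .
\end{equation}

The pair $(n_f,e_f)$ lies in the admissible region
\[
\fM:=\{n>0,\ e\ge e_\star(n)\}\quad\text{if }\hbar>0,\qquad \fM:=\{n>0,\ e>mn\}\quad\text{if }\hbar=0,
\]
where
\[
\mu_n:=\Bigl(m^2+\Bigl(\frac{3\hbar n}{4\pi}\Bigr)^{\frac23}\Bigr)^{\frac12},\quad e_\star(n):=\frac1\hbar\int_{\{p^0\le\mu_n\}}p^0\dd p .
\]
The local equilibrium is $\calF(f):=\phi(\langle U_f,\sfp\rangle)$, where
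\begin{equation}\label{eq:phi}
\phi(z)=\begin{cases}\dfrac1{\exp(\beta z-\alpha)+\hbar},&(n_f,e_f)\in\operatorname{int}\fM,\\[3mm] \dfrac1\hbar\one_{\{z\le\mu_{n_f}\}},&\hbar>0,\ e_f=e_\star(n_f).\end{cases}
\end{equation}
The parameters $\alpha\in\R$ and $\beta>0$ are fixed by $\int(1,p^0)\phi(p^0)\dd p=(n_f,e_f)$. Section \ref{sec:reg} shows that these objects are well defined and that
\begin{equation}\label{eq:match}
\int(1,\sfp)\,Q(f)\dd p=0 .
\end{equation}

Two choices of the collision frequency $\nu$ are of particular interest. The first is a constant. The second is $\nu=\nu_0e^{1/4}$, which for a massless gas at zero chemical potential makes the relaxation time inversely proportional to the temperature. This choice is forced by conformal invariance and is the usual one in models of the quark--gluon plasma. Going back to Baym \cite{Bay84}, the relaxation-time equation has been solved in symmetric settings such as the Bjorken and Gubser flows \cite{FRS13,DHMNS14}, and it has been studied numerically with less symmetry \cite{KWW19}.

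We turn to the mathematical background. For the nonrelativistic BGK equation with constant collision frequency, Perthame \cite{Per89} obtained global solutions, and Perthame and Pulvirenti \cite{PP93} proved weighted $L^\infty$ bounds and uniqueness. Much less is known for large data when the frequency is an unbounded function of the macroscopic fields. Data of large amplitude and small relative entropy are treated in \cite{BKLY26}. Renormalized solutions for large data were recently constructed by Choi and Song \cite{CS26} in a slab.

Among relativistic models, that of Marle has received the most attention \cite{BCNS12,BNU15}, and Calvo, Jabin and Soler \cite{CJS20} constructed global weak solutions for it. Its equilibrium does not involve the energy--momentum tensor, and its rate does not contain the unbounded factor $\langle U_f,\sfp\rangle/p^0$. For \eqref{eq:AW}, Hwang and Yun constructed classical solutions near a global equilibrium \cite{HY19} and stationary solutions in an interval \cite{HY21}. We know of no earlier global existence theorem for the spatially inhomogeneous equation \eqref{eq:AW} with large data, even when $\nu$ is constant.

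Our starting point is the work of Choi, Hwang and Song \cite{CHS26} on the nonrelativistic Fermi--Dirac BGK equation with constant frequency. They use a sharp Pauli inequality to find the closed set of possible moments, extend the equilibrium continuously to all of that set, and regularize in a way that keeps the equilibrium controlled by the moments of $f$. We follow this scheme. We also put their Pauli inequality to a second use, which is what allows an unbounded frequency.

\subsection{Main results}

We assume that $\nu$ is continuous on $\fM$ and that
\begin{equation}\label{eq:nu}
0\le\nu(n,e)\le\nu_0(1+\fe)^\kappa,\quad \fe:=\min\bigl\{e,(e/n)^4\bigr\},\quad 0\le\kappa<\tfrac13 .
\end{equation}
For fermions the exclusion principle gives $e\le C(e/n)^4$; see \eqref{eq:ne}. In that case \eqref{eq:nu} simply says that $\nu\le C(1+e)^\kappa$.

The difficulty is the following. Let $\Lambda$ be the supremum of $(p^0)^kf$. An estimate in the spirit of \cite{PP93} gives $\dot\Lambda\le C\Lambda\sup(\nu/\gamma)$. When $\nu$ is unbounded, the right-hand side is superlinear in $\Lambda$, and the bound is only local in time. We show that $\nu/\gamma$ is bounded \emph{independently of $\Lambda$} at every point where the equilibrium is large enough to increase $\Lambda$.

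To do so, we follow the particles at such a point back to where they were emitted. Energy conservation controls the integral of $E_f-|P_f|$ over backward light cones. Flux bounds of this kind are classical for wave equations \cite{Jor61,EM82} and for the Vlasov--Maxwell system \cite{GS97}. By itself, however, $E_f-|P_f|$ does not control $e_f$, as a strong narrow beam with a weak counter-beam shows. We therefore regard the unknown $\Lambda$ as a Pauli bound on the sphere of directions. The argument of \cite[Lemma 2.1]{CHS26} then bounds $E_f-|P_f|$ from below wherever the equilibrium is large. This controls the emission away from the vertex of the cone. The emission near the vertex is controlled by placing the vertex where a suitable quantity is almost maximal, a device familiar from blow-up arguments.

Fix $k>4$ and set
\[
\|g\|_k:=\operatorname*{ess\,sup}_{x,p}\,(1+|p|)^k|g(x,p)|.
\]
A \emph{mild solution} is a function $f\in C([0,\infty);L^1_{\rm loc}(\R^6))$ with $f\ge0$, $\hbar f\le1$ and $\sup_{t\le T}\|f(t)\|_k<\infty$ for all $T$, such that for every $t\geq0$ and almost every $(x,p)$,
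\begin{equation}\label{eq:mild}
f(t,x,p)=f_0(x-t\hat p,p)+\int_0^tQ(f)(t-s,x-s\hat p,p)\dd s .
\end{equation}
In this class $Q(f)$ is locally integrable, by \eqref{eq:Qint} below. We write
\[
A_f:=\nu(n_f,e_f)\frac{\langle U_f,\sfp\rangle}{p^0},\quad \calG(f):=A_f\calF(f),\quad \eta(y):=y\log y+\frac1\hbar(1-\hbar y)\log(1-\hbar y),
\]
with $A_f=0$ at vacuum, and with $\eta(y)=y\log y-y$ if $\hbar=0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:nu}, and let
\[
f_0\ge0,\quad \hbar f_0\le1,\quad \|f_0\|_k<\infty .
\]
Then \eqref{eq:AW} has a global mild solution. Every mild solution satisfies
\begin{equation}\label{eq:bound}
\sup_{0\le t\le T}\|f(t)\|_k\le C_T,
\end{equation}
where $C_T$ depends only on $T$, $\|f_0\|_k$, $m$, $\hbar$, $k$, $\kappa$ and $\nu_0$. It also satisfies, in the sense of distributions,
\begin{gather}
\pa_t\int(1,\sfp)f\dd p+\nabla_x\cdot\int\hat p\,(1,\sfp)f\dd p=0,\label{eq:cons}\\
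\pa_t\int\eta(f)\dd p+\nabla_x\cdot\int\hat p\,\eta(f)\dd p\le-\int A_f\bigl(\eta(f)-\eta(\calF(f))\bigr)\dd p\le0 .\label{eq:H}
\end{gather}
If $(1+p^0)f_0\in L^1(\R^6)$, the total particle number, energy and momentum are constant in time.
\end{theorem}

\begin{remark}
For $m=0$ and $\nu=e^\kappa$, the scaling $f\mapsto f(L^{4\kappa}t,L^{4\kappa}x,p/L)$ preserves \eqref{eq:AW} and multiplies the total energy by $L^{4-12\kappa}$. Thus $\kappa<\frac13$ is exactly the energy-subcritical range. We prove nothing for $\kappa\ge\frac13$. In particular, the frequency $\nu\simeq n$ of a constant cross section is not covered.
\end{remark}

The second result applies to frequencies that vanish at vacuum at least as fast as the conformal one. It shows that no singularity forms from nondegenerate data.

\begin{theorem}\label{thm:reg}
In the setting of Theorem \ref{thm:main}, suppose that $\nu$ is smooth on $\operatorname{int}\fM$ and that $\nu\le\nu_0e^{1/4}$ for $e\le1$. Suppose also that, for some ball $\mathcal B\subset\R^3_p$ and some $c_0>0$,
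\[
f_0\ge c_0,\quad 1-\hbar f_0\ge c_0\quad\text{on }\R^3\times\mathcal B .
\]
Then the mild solution is unique. If the $x$-derivatives of $f_0$ of order at most $j$ have finite norm $\|\cdot\|_k$, then the $(t,x)$-derivatives of $f$ of order at most $j$ are bounded in this norm on every bounded time interval.
\end{theorem}

In heavy-ion physics the particle number is often not conserved. One then takes $m=0$ and studies the conformal relaxation-time equation
\begin{equation}\label{eq:RTA}
\pa_tf+\hat p\cdot\nabla_xf=\frac\Theta{\tau_0}\frac{\langle U_f,\sfp\rangle}{|p|}\Bigl(\frac1{\exp(\langle U_f,\sfp\rangle/\Theta)+\varsigma}-f\Bigr),\quad e_f=\Theta^4\int\frac{|p|\dd p}{\exp|p|+\varsigma}.
\end{equation}
Here $\tau_0>0$, the second relation defines the temperature $\Theta$, and $\varsigma=-1,0,1$ for Bose, classical and Fermi statistics. The natural quantity to bound is the intensity
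\[
I_f(\omega):=\int_0^\infty r^3f(r\omega)\dd r,\quad\omega\in\Sp .
\]

\begin{corollary}\label{cor:RTA}
Let $f_0\ge0$ and $I_{f_0}\in L^\infty(\R^3\times\Sp)$. Then \eqref{eq:RTA} has a global nonnegative solution, in the integral sense \eqref{eq:mild}, with $I_f$ bounded on bounded time intervals. If $\operatorname{ess\,inf}I_{f_0}>0$, it is the only such solution. If, in addition, all $x$-derivatives of $I_{f_0}$ are bounded, then $\Theta$, $U_f$ and $\sfT_f$ belong to $C^\infty([0,\infty)\times\R^3)$.
\end{corollary}

Section \ref{sec:reg} studies the equilibrium and solves a regularized equation. Section \ref{sec:cone} proves the a priori bound \eqref{eq:bound}, which is the main step. Section \ref{sec:limit} removes the regularization and finishes the proof of Theorem \ref{thm:main}. Section \ref{sec:uniq} proves Theorem \ref{thm:reg} and Corollary \ref{cor:RTA}.

Constants $c,C>0$ depend only on $m,\hbar,k,\kappa,\nu_0$, and $X\simeq Y$ means $cY\le X\le CY$. Since \eqref{eq:nu} persists when $\kappa$ is increased, we assume from now on that $\frac14\le\kappa<\frac13$. We set
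\begin{equation}\label{eq:exp}
q:=\kappa+\tfrac14\in\bigl[\tfrac12,\tfrac7{12}\bigr),\quad \sigma:=\tfrac14-\kappa(3q-1)=q(1-3\kappa)\in\bigl(0,\tfrac18\bigr],\quad M:=\frac\kappa\sigma\ge2 .
\end{equation}

\section{The relativistic equilibrium and the regularized equation}\label{sec:reg}

\subsection{The Landau frame and the admissible region}

We first solve \eqref{eq:landau}. Let $\mathsf g:=\operatorname{diag}(1,-1,-1,-1)$.

\begin{lemma}\label{lem:landau}
Let $\sfT$ be a positive definite symmetric $4\times4$ matrix. There is exactly one pair $(e,U)$ with $U=(\gamma,u)$, $\gamma=\sqrt{1+|u|^2}$ and $\sfT\mathsf gU=eU$. It depends smoothly on $\sfT$, and $0<e\gamma^2\le\sfT^{00}$.
\end{lemma}

\begin{proof}
Diagonalize the positive form $\mathsf g\sfT\mathsf g$ and the form $\mathsf g$ simultaneously. This gives a Minkowski-orthonormal basis $U,U_1,U_2,U_3$, with $U$ future timelike, such that
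\[
\sfT=e\,U\otimes U+\sum_{i=1}^3\pi_i\,U_i\otimes U_i,\quad e,\pi_i>0 .
\]
The eigenvalues of $\sfT\mathsf g$ are $e,-\pi_1,-\pi_2,-\pi_3$, and the eigenvectors of the negative ones are spacelike. So $(e,U)$ is unique, and it is smooth because $e$ is simple. The entry $\sfT^{00}$ is at least $e\gamma^2$.
\end{proof}

If $f\ne0$ is admissible, then $\sfT_f$ is positive definite, because a nonzero linear form in $\sfp$ vanishes only on a null set of $p$. Hence \eqref{eq:landau} has a unique solution, and
\begin{equation}\label{eq:egamma}
e_f\gamma^2\le E_f .
\end{equation}
We often drop the subscript $f$, and we write $z=z(p):=\langle U_f,\sfp\rangle$. The measure $\mathrm dp/p^0$ is Lorentz invariant. The boost that takes $U_f$ to $(1,0)$ therefore turns $z$ into $p^0$, the measure $z\dd p/p^0$ into $\mathrm dp$, and $f$ into an admissible function $\tilde f$ with
\begin{equation}\label{eq:rest}
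\int(1,p^0,p)\tilde f\dd p=(n,e,0).
\end{equation}

The next lemma contains two cases of the bathtub principle. The proof is that of \cite[Lemma 2.1]{CHS26}.

\begin{lemma}\label{lem:pauli}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\ne0$ is admissible, then $(n,e)\in\fM$. If $\hbar>0$ and $e=e_\star(n)$, then $f=\hbar^{-1}\one_{\{z\le\mu_n\}}$.
\item If $0\le I\le I_*$ on $\Sp$ and $\omega_0\in\Sp$, then
\[
\int_{\Sp}(1-\omega\cdot\omega_0)I\dd\omega\ge\frac1{4\pi I_*}\Bigl(\int_{\Sp}I\dd\omega\Bigr)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $0\le g\le g_*$ and that $\bar g=g_*\one_{\{W\le W_0\}}$ has the same integral as $g$. Then
\[
\int W(g-\bar g)=\int(W-W_0)(g-\bar g),
\]
and the last integrand is nonnegative. For (i) with $\hbar>0$, take $g=\tilde f$, $g_*=1/\hbar$ and $W=p^0$. For $\hbar=0$, note that $p^0>m$ almost everywhere. For (ii), take $W=1-\omega\cdot\omega_0$. Then $\int\bar g=2\pi W_0I_*$ and $\int W\bar g=\pi W_0^2I_*$.
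\end{proof}

\subsection{The equilibrium map up to saturation}

Let $\mathcal P$ be the family of all profiles of the two forms in \eqref{eq:phi}, regarded as functions on $[m,\infty)$. For $(n,e)\in\fM$, put
\[
\theta:=\frac en,\quad w:=\sqrt{\theta^2-m^2},\quad\lambda:=\frac n{w^3}.
\]
These are the mean energy, the typical momentum and the typical occupation number in the rest frame.

\begin{proposition}\label{prop:eq}
For each $(n,e)\in\fM$ there is exactly one $\phi\in\mathcal P$ with $\int(1,p^0)\phi(p^0)\dd p=(n,e)$, and it has the form stated in \eqref{eq:phi}. Moreover,
\begin{equation}\label{eq:phibd}
\phi(z)\le C\lambda\exp(-cz/\theta),\quad\hbar\lambda\le C .
\end{equation}
If $(n_j,e_j)\to(n,e)$ in $\fM$, then $\phi_j\to\phi$ locally uniformly away from the possible jump of $\phi$. On $\operatorname{int}\fM$ the parameters $(\alpha,\beta)$ are smooth functions of $(n,e)$.
\end{proposition}

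\begin{proof}
\emph{Step 1: bounds.} Take any $\phi\in\mathcal P$, with moments $(n,e)$. The function $\psi(r):=\phi(\sqrt{m^2+r^2})$ is nonincreasing and log-concave on $[0,\infty)$. With $R:=\sup\{r:\psi(r)\ge\psi(0)/2\}$, this gives
\[
\tfrac12\psi(0)\one_{\{r<R\}}\le\psi(r)\le2\psi(0)2^{-r/R}.
\]
The function $K(r):=\sqrt{m^2+r^2}-m$ satisfies
\begin{equation}\label{eq:K}
LK(r)\le K(Lr)\le L^2K(r)\quad\text{for }L\ge1 .
\end{equation}
Hence $n\simeq\psi(0)R^3$ and $K(w)=\theta-m\simeq K(R)$. It follows that $R\simeq w$ and $\psi(0)\simeq\lambda$. Since $\hbar\psi(0)\le1$ and $\sqrt{m^2+r^2}/\theta\le1+r/w$, we obtain \eqref{eq:phibd}. For an unsaturated profile we have $|(\log\psi)'|\le\beta$, and thus
\begin{equation}\label{eq:betaR}
\beta R\ge\log2;\qquad\text{if }\hbar=0,\text{ then also }\beta K(R)=\log2 .
\end{equation}

\emph{Step 2: limits of profiles.} Let $\phi_j$ be unsaturated, with masses $n_j\to n>0$ and $\beta_j\to\beta\in(0,\infty]$. The mass is continuous in $(\alpha,\beta)$ and increases strictly from $0$ to $\infty$ with $\alpha$. So if $\beta<\infty$, then $\alpha_j$ converges to the unique $\alpha$ that gives mass $n$.

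Suppose that $\beta=\infty$ and $\hbar>0$. For fixed $\mu$, the mass of $(\exp(\beta_j(z-\mu))+\hbar)^{-1}$ tends to that of $\hbar^{-1}\one_{\{z\le\mu\}}$. By monotonicity in $\mu$, we get $\alpha_j/\beta_j\to\mu_n$.

In both cases $\phi_j$ converges to a member of $\mathcal P$, locally uniformly away from its jump. The energies converge by dominated convergence.

\emph{Step 3: conclusion.} Fix $n$. By Step 2, the energy of the profile with mass $n$ and parameter $\beta$ is continuous in $\beta$. By \eqref{eq:betaR}, it tends to $\infty$ as $\beta\to0$. As $\beta\to\infty$, it tends to $e_\star(n)$ if $\hbar>0$ and to $mn$ if $\hbar=0$. This proves existence on $\operatorname{int}\fM$. On the boundary we take the saturated profile.

Two different members of $\mathcal P$ with equal mass cross exactly once, say at $z_0$. Then $\int(p^0-z_0)(\phi_1-\phi_2)\dd p\ne0$, so their energies differ. This proves uniqueness.

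Let $(n_j,e_j)\to(n,e)$ in $\fM$. Along saturated indices the convergence of the profiles is clear. Along the others, \eqref{eq:betaR} bounds $\beta_j$ from below, and also from above if $\hbar=0$. Step 2 and uniqueness then identify the limit of every subsequence. Finally, the Jacobian matrix of $(\alpha,-\beta)\mapsto(n,e)$ is the Gram matrix of $1$ and $p^0$ for the measure $\phi(1-\hbar\phi)\dd p$. It is invertible, which gives smoothness.
\end{proof}

The matching property \eqref{eq:match} now follows from \eqref{eq:rest} and the isotropy of $\phi(p^0)$. Since $n=\lambda w^3\le\lambda\theta^3$, we also have
\begin{equation}\label{eq:ne}
e\le\lambda\theta^4,\quad n\le C\bigl(e+e^{\frac34}\bigr).
\end{equation}
The second bound uses $n\le e/m$ if $m>0$, and $\lambda\le C$ if $\hbar>0$.

\begin{corollary}\label{cor:cont}
Let $g_j,g$ be admissible with $\mom_{g_j}\to\mom_g$. If $g\ne0$, then $(n_{g_j},e_{g_j},U_{g_j})\to(n_g,e_g,U_g)$ and $\calF(g_j)\to\calF(g)$ in $L^1(\R^3_p)$. If $g=0$, then $n_{g_j},e_{g_j}\to0$.
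\end{corollary}

\begin{proof}
In the first case, Lemma \ref{lem:landau} and Proposition \ref{prop:eq} give convergence of the fields and almost everywhere convergence of $\calF(g_j)$. The bound \eqref{eq:phibd} supplies a majorant. The second case follows from \eqref{eq:egamma} and \eqref{eq:ne}.
\end{proof}

\subsection{Weighted estimates}

In this subsection $f=f(p)\ne0$ is admissible and
\[
(p^0)^kf\le\Lambda .
\]
Because $(m,\hbar)\ne(0,0)$, this implies
\begin{equation}\label{eq:equiv}
f\le C(1+\Lambda)(1+|p|)^{-k},\quad E_f\le C(1+\Lambda).
\end{equation}
Define
\[
h:=\gamma\theta,\quad b:=\lambda h^k,\quad B:=e\gamma^4,\quad\Phi:=E_f-|P_f|\ge0 .
\]
Here $h$ is the typical particle energy in the laboratory frame, and $b$ measures the weighted size of the equilibrium. We call $f$ \emph{hot} if $\theta-m\ge\theta/8$. Then $w\simeq\theta$, so that
\begin{equation}\label{eq:hot}
\lambda\theta^4\simeq e,\quad b\simeq Bh^{k-4}\qquad\text{for hot }f .
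\end{equation}
For every $f$, \eqref{eq:ne} gives $B\le\lambda h^4$. This is at most $b$ when $h\ge1$. When $h<1$, we use $h\ge m>0$ or $\lambda\le C$. Thus
\begin{equation}\label{eq:B}
B\le C(1+b).
\end{equation}

Write $p=r\omega$ and $u=|u|\omega_u$, with $\omega,\omega_u\in\Sp$. Since $1-vy\ge\frac12(1-y)$ for $v\in[0,1]$ and $|y|\le1$, and since $\gamma-|u|\ge1/(2\gamma)$, we have
\begin{equation}\label{eq:z}
z\ge\frac{p^0}{2\gamma},\quad z\ge\frac{\gamma p^0}2(1-\omega\cdot\omega_u),\quad p^0-p\cdot\omega_0\ge\frac{p^0}2(1-\omega\cdot\omega_0)\quad(\omega_0\in\Sp).
\end{equation}

\begin{lemma}\label{lem:b}
We have $b\le C\Lambda$. If $f$ is hot and $\Sigma:=\{\omega:1-\omega\cdot\omega_u\le8\gamma^{-2}\}$, then
\begin{equation}\label{eq:cap}
\int_{\{p^0\ge h/4,\ \omega\in\Sigma\}}p^0f\dd p\ge\frac{e\gamma^2}8,\quad |\Sigma|\le16\pi\gamma^{-2},
\end{equation}
and
\begin{equation}\label{eq:flux-low}
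\Phi\ge c\,\frac{eb}\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the probability measure $n^{-1}zf\dd p/p^0$, with expectation $\mathbb E$. By \eqref{eq:landau},
\[
\mathbb Ez=\theta,\quad\mathbb Ep^0=h .
\]

Suppose that $f$ is hot, and let $D:=\{p^0\ge h/4,\ p^0\ge\gamma z/4\}$. Then $\mathbb E[p^0\one_{D^c}]\le h/2$, so $\int_Dzf\dd p\ge e\gamma/2$. On $D$ we have $z\le4p^0/\gamma$, and hence $\omega\in\Sigma$ by \eqref{eq:z}. This proves \eqref{eq:cap}. Next,
\[
I(\omega):=\int_{\{p^0\ge h/4\}}p^0f(r\omega)\,r^2\dd r\le C\Lambda h^{4-k},
\]
because $r^2\dd r\le(p^0)^2\dd p^0$ and $k>4$. With \eqref{eq:cap} this gives $B\le C\Lambda h^{4-k}$, that is, $b\le C\Lambda$. Choose $\omega_0$ with $P_f\cdot\omega_0=|P_f|$. By \eqref{eq:z}, Lemma \ref{lem:pauli}(ii), \eqref{eq:cap} and \eqref{eq:hot},
\[
\Phi\ge\frac12\int_{\Sp}(1-\omega\cdot\omega_0)I\dd\omega\ge c\,\frac{(e\gamma^2)^2}{\Lambda h^{4-k}}\ge c\,\frac{eb}\Lambda .
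\]

Suppose now that $\vartheta:=\theta-m<\theta/8$, and let $D:=\{z-m\le8\vartheta,\ p^0\ge h/4\}$. Markov's inequality gives
\[
\mathbb E[z\one_{\{z-m>8\vartheta\}}]\le\vartheta+\frac m8\le\frac\theta4 .
\]
Since $p^0\le2\gamma z$ everywhere and $z\le2\theta$ on $D$, we obtain $h\le\frac h4+\frac h2+4h\,\mathbb P(D)$. Thus $\mathbb P(D)\ge\frac1{16}$. By \eqref{eq:K}, the image of $D$ in the rest frame lies in the ball of radius $8w$. Therefore $n/16\le C\Lambda h^{-k}w^3$, which is again $b\le C\Lambda$.
\end{proof}

We deduce the bounds on the gain term that will be needed. Put $e_1:=\max\{1,(8m)^4\}$, so that $f$ is hot whenever $\theta^4\ge e_1$.

\begin{lemma}\label{lem:gain}
We have
\begin{equation}\label{eq:gain1}
(p^0)^k\calF(f)\le Cb,\quad(p^0)^k\calG(f)\le C\frac\nu\gamma\,b,
\end{equation}
and
\begin{equation}\label{eq:gain2}
(p^0)^k\calG(f)\le\begin{cases}C\Lambda(p^0)^{-1}+C\Lambda^{\frac34}(p^0)^{\frac{k-4}4},&\fe<e_1,\\[1mm] C\Lambda^{\frac34}(p^0)^{\frac{k-4}4}\,\Phi^q,&\fe\ge e_1 .\end{cases}
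\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:phibd} and $p^0\le2\gamma z$, for $0\le j\le k$,
\[
(p^0)^j\calF(f)\le C\lambda h^j,\quad(p^0)^{j+1}\calG(f)=\nu(p^0)^jz\calF(f)\le C\nu\theta\lambda h^j .
\]
Taking $j=k$ in the first bound and $j=k-1$ in the second gives \eqref{eq:gain1}. Taking $j=k$ and $j=3k/4$ in the second gives
\[
(p^0)^k\calG(f)\le C\nu\theta b\,(p^0)^{-1},\quad(p^0)^k\calG(f)\le C\nu\,\theta\lambda^{\frac14}\,b^{\frac34}(p^0)^{\frac{k-4}4}.
\]
If $\theta^4<e_1$, then $\nu\theta\le C$ and we use the first of these. Otherwise $f$ is hot, so $\theta\lambda^{1/4}\le Ce^{1/4}$, and we use the second. If $e<e_1$, then $\nu e^{1/4}\le C$. If $e\ge e_1$, then \eqref{eq:flux-low}, $b\le C\Lambda$ and $q<\frac34$ give
\[
\nu e^{\frac14}b^{\frac34}\le C(eb)^qb^{\frac34-q}\le C\Lambda^{\frac34}\Phi^q .\qedhere
\]
\end{proof}

The Lorentz factor is not controlled near vacuum, so $A_f$ need not be bounded. The gain and loss terms are nevertheless integrable. For $g=f$ and for $g=\calF(f)$, \eqref{eq:landau} and \eqref{eq:match} give
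\begin{equation}\label{eq:Qint}
\int A_fg\dd p=\nu n,\quad\int p^0A_fg\dd p=\nu e\gamma\le\nu E_f,\quad\int p^0(A_fg)^2\dd p\le\nu^2e\|g\|_{L^\infty}.
\end{equation}
By \eqref{eq:egamma}, \eqref{eq:ne}, \eqref{eq:equiv} and \eqref{eq:gain1}, all three quantities are bounded in terms of $\Lambda$.

\subsection{The regularized equation}

The following compactness statement will be used twice.

\begin{lemma}\label{lem:comp}
Let $f_j\ge0$ and $\hbar f_j\le1$. Suppose that, for each $T$, $\sup_{t\le T}\|f_j(t)\|_k$ is bounded and $(\pa_t+\hat p\cdot\nabla_x)f_j$ is bounded in $L^\infty((0,T)\times\R^3_x;L^2(p^0\mathrm dp))$. Then, along a subsequence, $f_j\rightharpoonup f$ weakly-star on bounded time intervals, and $\mom_{f_j}\to\mom_f$ almost everywhere and in $L^1_{\rm loc}([0,\infty)\times\R^3)$.
\end{lemma}

\begin{proof}
We use the averaging lemma of \cite{GLPS88} in the following form. Let $\mathcal K\subset\R^3_p$ be compact, and assume that
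\[
|\{p\in\mathcal K:|\tau+\hat p\cdot\xi|\le s\}|\le C_{\mathcal K}\,s\quad\text{for all $s>0$ and all unit vectors }(\tau,\xi).
\]
If $f_j$ and $(\pa_t+\hat p\cdot\nabla_x)f_j$ are bounded in $L^2_{\rm loc}(\mathrm dt\,\mathrm dx;L^2(\mathcal K))$, then $\int_{\mathcal K}\psi f_j\dd p$ is bounded in $H^{1/2}_{\rm loc}$ for every bounded $\psi$.

The assumption holds on annuli $\{L^{-1}\le|p|\le L\}$, since $\omega\cdot\xi$ is uniformly distributed on $[-|\xi|,|\xi|]$. The weights in $\mom$ are bounded by $1+p^0$, and $k>4$. So the momenta outside the annulus contribute uniformly little as $L\to\infty$.
\end{proof}

The regularization in \cite{CHS26} modifies the parameters of the equilibrium and gives up exact moment matching. We need exact conservation of energy, so we apply the vacuum cutoff and the truncation to the frequency instead. Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set
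\[
\nu_\e(n,e):=\chi(e/\e)\min\{\nu(n,e),\e^{-1}\}.
\]
This function satisfies \eqref{eq:nu} with the same $\nu_0$ and $\kappa$. We write $A^\e$ and $\calG^\e$ for the corresponding coefficients.

\begin{proposition}\label{prop:approx}
Let $f_0$ be as in Theorem \ref{thm:main}. For each $\e>0$, equation \eqref{eq:AW} with $\nu_\e$ in place of $\nu$ has a global mild solution $f^\e$.
\end{proposition}

\begin{proof}
For $\delta>0$, put $g^\delta(t)=f_0$ for $t\le0$, and solve
\[
(\pa_t+\hat p\cdot\nabla_x)g^\delta=A^\e_{g^\delta(t-\delta)}\bigl(\calF(g^\delta(t-\delta))-g^\delta\bigr)
\]
on successive intervals of length $\delta$. On each of them the equation is linear. Its coefficient is bounded, because \eqref{eq:egamma} gives
\[
0\le A^\e_g\le2\nu_\e\gamma\le2\e^{-\frac32}E_g^{\frac12}.
\]
Along a characteristic, $g^\delta$ is a convex combination of $f_0$ and values of $\calF$. Hence $g^\delta\ge0$ and $\hbar g^\delta\le1$. By \eqref{eq:gain1}, Lemma \ref{lem:b} and Gr\"onwall's inequality,
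\[
(p^0)^kg^\delta(t)\le C\|f_0\|_k\exp(Ct/\e).
\]

Thus Lemma \ref{lem:comp} applies as $\delta\to0$. Call the limit $f^\e$. Translations are continuous in $L^1_{\rm loc}$, so the delayed moments also converge to $\mom_{f^\e}$, almost everywhere along a subsequence. Now use Corollary \ref{cor:cont} and the vanishing of $\nu_\e$ for $e\le\e$. For almost every $(t,x)$, the coefficients $A^\e$ converge uniformly in $p$ and the gain terms converge in $L^1(\R^3_p)$. Both are bounded uniformly in $\delta$, so we can pass to the limit in the weak formulation, initial datum included. A weak solution of the transport equation with locally integrable right-hand side has a representative satisfying \eqref{eq:mild}.
\end{proof}

\section{Light-cone estimates and the uniform bound}\label{sec:cone}

In this section $f$ is any mild solution, for any frequency satisfying \eqref{eq:nu}. We fix $T>0$ and set
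\[
\Lambda(t):=\max\Bigl\{1,\ \sup_{0\le s\le t}\|(p^0)^kf(s)\|_{L^\infty}\Bigr\},\quad\mathcal E_T:=\sup_{y\in\R^3}\int_{|x-y|\le T}E_{f_0}\dd x\le CT^3\|f_0\|_k .
\]
Constants $C_T$ may also depend on $T$ and $\|f_0\|_k$. We regard $\Phi=E_f-|P_f|$ as a Borel function of $(t,x)$, extended by zero to $t<0$.

\subsection{Energy flux along free trajectories}

By \eqref{eq:Qint} we may integrate the equation against $(1,\sfp)$. Then \eqref{eq:match} gives the local conservation laws \eqref{eq:cons}. The energy law yields the following estimate.

\begin{lemma}\label{lem:cone}
Let $v(r):=r/\sqrt{m^2+r^2}$. For almost every $(t,x)\in(0,T)\times\R^3$, and all $\varrho>0$ and $R>0$ with $R\ge m$,
\begin{equation}\label{eq:cone}
\frac1R\int_R^{2R}\!\int_{\Sp}\int_\varrho^{2\varrho}\Phi\bigl(t-s,x-sv(r)\omega\bigr)\dd s\dd\omega\dd r\le\frac{C\mathcal E_T}{\varrho^2}.
\end{equation}
\end{lemma}

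\begin{proof}
Define
\[
\mathcal C(t,x):=\int_0^\infty\!\int_{\Sp}\Phi(t-s,x-s\omega)\,s^2\dd\omega\dd s .
\]
Let $\zeta\ge0$ be a mollifier in $x$, and put $E^\zeta=E_f*\zeta$ and $P^\zeta=P_f*\zeta$. Integrating $\pa_tE^\zeta+\nabla_x\cdot P^\zeta=0$ over a solid backward cone gives, for $t\le T$,
\[
\int_0^t\!\int_{\Sp}(E^\zeta-\omega\cdot P^\zeta)(t-s,x-s\omega)\,s^2\dd\omega\dd s=\int_{|y-x|\le t}E^\zeta(0,y)\dd y\le\mathcal E_T .
\]
Since $E^\zeta-\omega\cdot P^\zeta\ge\Phi*\zeta$, we get $\mathcal C*\zeta\le\mathcal E_T$ for every $\zeta$. Hence $\mathcal C\le\mathcal E_T$ almost everywhere on $\{t<T\}$. For $m=0$ this is already \eqref{eq:cone}.

Let $m>0$. By Fubini's theorem, almost every $(t,x)$ satisfies $\mathcal C(t-\tau,x)\le\mathcal E_T$ for almost every $\tau>0$. For $r\in[R,2R]$ we have
\[
v(r)\ge\frac12,\quad1-v(r)\le\frac{m^2}{2R^2},\quad v'(r)\ge c\,\frac{m^2}{R^3}.
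\]
Change variables from $(s,r)$ to $s':=sv(r)$ and $\tau:=s(1-v(r))$. This map is injective, with Jacobian $sv'(r)\ge c\varrho m^2R^{-3}$. On its image, $s'\ge\varrho/2$ and $0<\tau\le\varrho m^2R^{-2}$, and the integrand is $\Phi(t-\tau-s',x-s'\omega)$. So the left-hand side of \eqref{eq:cone} is at most
\[
\frac{CR^2}{\varrho m^2}\int_0^{\varrho m^2/R^2}\frac{\mathcal C(t-\tau,x)}{\varrho^2}\dd\tau\le\frac{C\mathcal E_T}{\varrho^2}.\qedhere
\]
\end{proof}

The loss term enters through the next lemma. It says that $f$ can rise above a level only where the equilibrium is above that level.

\begin{lemma}\label{lem:level}
Let $t_1\ge0$. For almost every $(t,x,p)$ with $t>t_1$, and for all $\ell\ge\Lambda(t_1)$,
\begin{equation}\label{eq:level}
(p^0)^kf(t,x,p)\le\ell+\int_0^{t-t_1}\bigl[(p^0)^k\calG(f)\one_{\{(p^0)^k\calF(f)>\ell\}}\bigr](t-s,x-s\hat p,p)\dd s .
\end{equation}
\end{lemma}

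\begin{proof}
On almost every characteristic, $g=(p^0)^kf$ is absolutely continuous, $g(t_1)\le\Lambda(t_1)$, and $\dot g=A_f(G-g)$ with $G=(p^0)^k\calF(f)$. On such a characteristic, for every $\ell\geq0$,
\[
\frac{\mathrm d}{\mathrm dt}(g-\ell)_+=\one_{\{g>\ell\}}A_f(G-g)\le\one_{\{G>\ell\}}A_fG .
\]
Integrate from $t_1$ to $t$.
\end{proof}

\subsection{The collision rate at large equilibria}

On the set $\{\fe\ge e_1\}$ define
\[
a:=\frac{\fe^\kappa}\gamma,\quad Z:=a\,b^M,
\]
and set $Z:=0$ elsewhere. On that set $\nu/\gamma\le Ca$. The next proposition is the central estimate of the paper.

\begin{proposition}\label{prop:Z}
For every $T'\in(0,T]$,
\[
Z^*:=\operatorname*{ess\,sup}_{(0,T')\times\R^3}Z\le C_T\,\Lambda(T')^M .
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(T')$. By Lemma \ref{lem:b} and \eqref{eq:B}, $Z^*$ is finite, and we may assume that it is positive. There is a null set of $(t,x)$ on which $Z>Z^*$, or $f(t,x,\cdot)$ is not admissible, or $(p^0)^kf(t,x,\cdot)\le\Lambda$ fails. We redefine $f$ to be zero there. The almost everywhere statements of Lemmas \ref{lem:cone} and \ref{lem:level} are not affected.

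\emph{Step 1: choice of the vertex.} Pick $(t,x)$ with $Z(t,x)\ge Z^*/2$, at which \eqref{eq:cone} holds and \eqref{eq:level} holds with $t_1=0$ for almost every $p$. Unprimed quantities refer to this point, and primed ones to the emission point $(t-s,x-s\hat p)$.

Since $\fe\ge e_1$, the distribution at $(t,x)$ is hot and $h\ge8m$. So $p^0\ge h/4$ implies $|p|\ge h/8$. Consider the measure
\[
\mathrm d\mu:=\gamma^2h^{k-4}|p|^{1-k}\one_{\{|p|\ge h/8,\ \omega\in\Sigma\}}\dd p .
\]
On its support $|p|\ge m$, and thus $p^0\simeq|p|$. By \eqref{eq:cap} and \eqref{eq:hot},
\[
\mu(\R^3)\le C,\quad\int(p^0)^kf(t,x,p)\dd\mu\ge\tfrac18Bh^{k-4}\ge cb .
\]
Let $\ell:=c_1b$, with $c_1$ so small that $\ell\mu(\R^3)$ is at most half of this lower bound.

If $\ell<\Lambda(0)$, then $b\le C_T$. By \eqref{eq:B} also $a\le B^\kappa\le C_T$, so $Z^*\le C_T$ and we are done. Otherwise we integrate \eqref{eq:level} against $\mu$ and find
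\begin{equation}\label{eq:start}
c_2b\le\int\!\!\int_0^t\bigl[(p^0)^k\calG(f)\one_{\{(p^0)^k\calF(f)>\ell\}}\bigr](t-s,x-s\hat p,p)\dd s\dd\mu=J_1+J_2+J_3 .
\end{equation}
For a number $s_0>0$ chosen below, $J_1$, $J_2$ and $J_3$ are the contributions of the regions
\[
\{\fe'\ge e_1,\ s\le s_0\},\quad\{\fe'<e_1\},\quad\{\fe'\ge e_1,\ s>s_0\}.
\]

\emph{Step 2: emission near the vertex.} Where the indicator function in \eqref{eq:start} is nonzero, \eqref{eq:gain1} gives $b'\ge cb$. Since $M\ge1$ and $Z'\le2Z$, the integrand of $J_1$ is at most
\[
Ca'b'=CZ'(b')^{1-M}\le CZb^{1-M}=Cab .
\]
Thus $J_1\le Cs_0ab$. We take $s_0:=c_3/a$, with $c_3$ so small that $J_1\le c_2b/2$.

\emph{Step 3: the remaining emission.} By \eqref{eq:hot} and Lemma \ref{lem:b}, $h^{k-4}\le C\Lambda/B$. Split the support of $\mu$ into the shells $R_j\le r<2R_j$, where $R_j:=2^jh/8$ and $j\ge0$. On the $j$th shell,
\begin{equation}\label{eq:shell}
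\Lambda^{\frac34}(p^0)^{\frac{k-4}4}\dd\mu\le C\Lambda B^{-\frac14}\,2^{-\frac34(k-4)j}\,\frac{\gamma^2}{R_j}\one_\Sigma(\omega)\dd r\dd\omega .
\end{equation}
The first case of \eqref{eq:gain2} therefore gives
\[
J_2\le CT\Lambda\bigl(h^{-1}+B^{-\frac14}\bigr).
\]

For $J_3$ we use the second case of \eqref{eq:gain2}. The measure $\gamma^2R_j^{-1}\dd r\dd\omega\dd s$ on $[R_j,2R_j]\times\Sigma\times[\varrho,2\varrho]$ has mass at most $16\pi\varrho$. By H\"older's inequality and \eqref{eq:cone},
\[
\frac{\gamma^2}{R_j}\int_{R_j}^{2R_j}\!\int_\Sigma\int_\varrho^{2\varrho}(\Phi')^q\dd s\dd\omega\dd r\le C\Bigl(\frac{\gamma^2\mathcal E_T}{\varrho^2}\Bigr)^q\varrho^{1-q}\le C_T\gamma^{2q}\varrho^{1-3q}.
\]
Since $3q>1$, we can sum over $\varrho=2^is_0$ with $i\ge0$, and then over $j$ using \eqref{eq:shell}. This gives
\[
J_3\le C_T\Lambda B^{-\frac14}\gamma^{2q}a^{3q-1}.
\]
Now $a\le e^\kappa/\gamma=B^\kappa\gamma^{-4q}$. Because $q\ge\frac12$, the Lorentz factor drops out:
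\[
\gamma^{2q}a^{3q-1}\le B^{\kappa(3q-1)}\gamma^{6q(1-2q)}\le B^{\kappa(3q-1)}.
\]
By \eqref{eq:exp}, we conclude that $J_3\le C_T\Lambda B^{-\sigma}$.

\emph{Step 4: conclusion.} We have $B\ge\fe\ge1$, $h^4\ge\fe$ and $0<\sigma<\frac14$. So \eqref{eq:start} and Steps 2 and 3 yield $b\le C_T\Lambda\fe^{-\sigma}$. Since $\sigma M=\kappa$,
\[
Z^*\le2\fe^\kappa b^M\le C_T\Lambda^M .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
Every mild solution satisfies \eqref{eq:bound}.
\end{proposition}

\begin{proof}
Let $0\le t_1<t_2\le T$, and put $\Lambda:=\Lambda(t_2)$ and $\ell:=\max\{\Lambda(t_1),\Lambda/2\}$. Consider a point with $t<t_2$ at which $(p^0)^k\calF(f)>\ell$ for some $p$. There $b\ge c\Lambda$, by \eqref{eq:gain1}. If $\fe<e_1$, then $\nu\le C$. If $\fe\ge e_1$, then, outside a null set, Proposition \ref{prop:Z} gives
\[
\nu/\gamma\le CZb^{-M}\le C_T .
\]
In both cases $(p^0)^k\calG(f)\le C_T\Lambda$, by \eqref{eq:gain1} and Lemma \ref{lem:b}. Lemma \ref{lem:level} now gives
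\[
\Lambda\le\ell+C_T(t_2-t_1)\Lambda .
\]
If $C_T(t_2-t_1)\le\frac14$, then $\ell\ge\frac34\Lambda$, which forces $\Lambda(t_2)\le\frac43\Lambda(t_1)$. Dividing $[0,T]$ into such intervals gives $\Lambda(T)\le C_T$. We conclude by \eqref{eq:equiv}.
\end{proof}

\section{Passage to the limit, conservation laws and entropy inequality}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: existence.} Let $f^\e$ be given by Proposition \ref{prop:approx}. By Proposition \ref{prop:bound}, it satisfies \eqref{eq:bound} uniformly in $\e$. By \eqref{eq:Qint}, Lemma \ref{lem:comp} applies as $\e\to0$. Let $f$ be the limit, and let $\Omega$ be the set of $(t,x)$ with $f(t,x,\cdot)\ne0$.

The gain and loss terms of $f^\e$ both have $L^1(\R^3_p)$ norm $\nu_\e n_{f^\e}$. This is uniformly bounded on bounded time intervals. By Corollary \ref{cor:cont}, it tends to zero almost everywhere outside $\Omega$.

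Almost everywhere in $\Omega$, Corollary \ref{cor:cont} and the continuity of $\nu$ show that $A^\e_{f^\e}\to A_f$ uniformly in $p$, and that $\calG^\e(f^\e)\to\calG(f)$ in $L^1(\R^3_p)$. So the gain terms converge in $L^1_{\rm loc}$ by dominated convergence.

For the loss terms, take a bounded subset of $\Omega$. By Egorov's theorem, after removing a set of arbitrarily small measure, $A_f$ is bounded and $A^\e_{f^\e}\to A_f$ uniformly. On what remains, $A^\e_{f^\e}f^\e\rightharpoonup A_ff$. The removed set contributes at most $C_T$ times its measure. Hence $A^\e_{f^\e}f^\e\to A_ff$ in distributions, and $f$ is a mild solution of \eqref{eq:AW}.

\emph{Step 2: conservation laws.} From now on $f$ is any mild solution. We proved \eqref{eq:cons} and \eqref{eq:bound} in Section \ref{sec:cone}. The flux of the density $\int(1+p^0)f\dd p$ is bounded by the density itself. Integrating over truncated cones, as in Lemma \ref{lem:cone}, gives
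\[
\int_{|x|\le R}\int(1+p^0)f(t)\dd p\dd x\le\int_{|x|\le R+t}\int(1+p^0)f_0\dd p\dd x .
\]
So if $(1+p^0)f_0\in L^1$, all densities and fluxes in \eqref{eq:cons} are bounded in $L^\infty_tL^1_x$. Testing \eqref{eq:cons} with expanding cutoff functions gives the global conservation laws.

\emph{Step 3: entropy.} As in \cite[Section 4]{CHS26}, let $\eta_j(0)=0$ and $\eta_j':=\max\{-j,\min\{\eta',j\}\}$. The functions $\eta_j$ are convex and $C^1$, and they converge pointwise to $\eta$. The chain rule on characteristics gives
\[
(\pa_t+\hat p\cdot\nabla_x)\eta_j(f)=\eta_j'(f)A_f(\calF(f)-f)\le A_f\bigl(\eta_j(\calF(f))-\eta_j(f)\bigr).
\]
For $t\le T$, both $f$ and $\calF(f)$ are bounded. For $y$ in their range and any $V\ge1$,
\[
|\eta_j(y)|\le C_Ty(1+|\log y|)\le C_TV\bigl(y+\exp(-V)\bigr).
\]
Use $V=1+p^0$ on the left-hand side and $V=1+z$ on the right-hand side. Computing in the rest frame, the majorant on the right has $p$-integral at most $C_T\nu(1+n+e)\le C_T$. We may thus integrate in $p$ and let $j\to\infty$. This gives the first inequality in \eqref{eq:H}.

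If $\calF(f)$ is unsaturated, then $\eta'(\calF(f))=\alpha-\beta z$. Convexity and \eqref{eq:match} give
\[
\int A_f\bigl(\eta(f)-\eta(\calF(f))\bigr)\dd p\ge-\int(\alpha-\beta z)Q(f)\dd p=0 .
\]
If it is saturated, then $f=\calF(f)$ by Lemma \ref{lem:pauli}(i). This proves the second inequality.
\end{proof}

\section{Uniqueness, regularity and the conformal model}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix $T$. In this proof, constants may also depend on $\nu$, $c_0$, $\mathcal B$ and the assumed bounds on derivatives of $f_0$.

\emph{Step 1: nondegeneracy.} Let $f$ be any mild solution. By \eqref{eq:bound}, Lemma \ref{lem:b} and \eqref{eq:B}, we have $e\le B\le C_T$. Hence $\nu\le C_Te^{1/4}$, and
\begin{equation}\label{eq:Abd}
A_f\le2\nu\gamma\le C_TB^{\frac14}\le C_T .
\end{equation}
Along characteristics, $f$ and $1-\hbar f$ therefore decay at most exponentially. For $t\le T$ and almost every $x$, the function $f(t,x,\cdot)$ thus lies in
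\[
\mathcal X:=\bigl\{g\text{ admissible}:\ g\le C_T(1+|p|)^{-k},\ \ g\ge c_T\text{ and }1-\hbar g\ge c_T\text{ on }\mathcal B\bigr\}
\]
for some $c_T>0$. This set is weakly-star compact, and $g\mapsto\mom_g$ is continuous on it. No element of $\mathcal X$ is zero or saturated. By Lemma \ref{lem:pauli}(i), the moments of $\mathcal X$ form a compact subset of the open set of pairs $(N,\sfT)$ for which $\sfT$ is positive definite and $(n,e)\in\operatorname{int}\fM$.

On that open set, $U$, $\nu$, $\alpha$ and $\beta$ are smooth, by Lemma \ref{lem:landau} and Proposition \ref{prop:eq}. After multiplying by a cutoff function of the moments, we can write
\begin{equation}\label{eq:semilin}
Q(g)=\mathsf G(\mom_g,p)-\mathsf A(\mom_g,p)\,g\quad\text{for }g\in\mathcal X .
\end{equation}
Here $\mathsf G$ and $\mathsf A$ are smooth and compactly supported in $\mom$. All $\mom$-derivatives of $\mathsf A$ are bounded, and all those of $\mathsf G$ decay exponentially in $p$.

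\emph{Step 2: uniqueness.} Since $k>4$, we have $|\mom_g-\mom_{\tilde g}|\le C\|g-\tilde g\|_k$. So $Q$ is Lipschitz on $\mathcal X$ for this norm. By \eqref{eq:mild} and Gr\"onwall's inequality, any two solutions with values in $\mathcal X$ satisfy
\begin{equation}\label{eq:stab}
\sup_{t\le T}\|f(t)-\tilde f(t)\|_k\le C_T\|f(0)-\tilde f(0)\|_k .
\end{equation}
Uniqueness follows.

\emph{Step 3: regularity.} Applying \eqref{eq:stab} to spatial translates of $f$ bounds $\nabla_xf$. Suppose that the $x$-derivatives of order at most $i$ are bounded, where $1\le i<j$, and let $\pa^if$ be one of order $i$. Differentiating \eqref{eq:semilin} gives
\[
(\pa_t+\hat p\cdot\nabla_x)\pa^if=\bigl(\nabla_\mom\mathsf G-f\,\nabla_\mom\mathsf A\bigr)\cdot\mom_{\pa^if}-\mathsf A\,\pa^if+\mathcal R_i ,
\]
where $\mathcal R_i$ involves only derivatives of $f$ of order less than $i$. By the induction hypothesis, $\mathsf A$ is Lipschitz in $x$, and so are $\nabla_\mom\mathsf G-f\nabla_\mom\mathsf A$ and $\mathcal R_i$ with the weight $(1+|p|)^k$. Gr\"onwall's inequality then bounds the difference quotients of $\pa^if$ in $\|\cdot\|_k$. This completes the induction. The equation expresses time derivatives in terms of $x$-derivatives, and $|\hat p|\le1$, so they are bounded as well.
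\end{proof}

It remains to treat \eqref{eq:RTA}. We use the known fact that the intensity of a massless gas obeys a closed equation which does not depend on the statistics; see \cite{Bay84,KWW19}.

\begin{proof}[Proof of Corollary \ref{cor:RTA}]
In \eqref{eq:RTA} the frequency is $\nu=\nu_1e^{1/4}$ for some $\nu_1>0$. For $m=0$, the tensor $\sfT_f$ depends only on $I_f$, and $A_f=\nu(\gamma-u\cdot\omega)$ does not depend on $|p|$. Moreover, any profile $\phi$ with $4\pi\int_0^\infty r^3\phi(r)\dd r=e$ satisfies
\[
\int_0^\infty r^3\phi\bigl(r(\gamma-u\cdot\omega)\bigr)\dd r=\frac e{4\pi(\gamma-u\cdot\omega)^4}.
\]
Hence both \eqref{eq:RTA} and the Fermi--Dirac equation \eqref{eq:AW} with $m=0$, $\hbar=1$ and $\nu=\nu_1e^{1/4}$ imply
\begin{equation}\label{eq:I}
\pa_tI+\omega\cdot\nabla_xI=\nu_1e^{\frac14}(\gamma-u\cdot\omega)\Bigl(\frac e{4\pi(\gamma-u\cdot\omega)^4}-I\Bigr).
\end{equation}

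Set $g_0(x,r\omega):=4R^{-4}I_{f_0}(x,\omega)\one_{\{r\le R\}}$, with $R$ so large that $g_0\le\frac12$. Then $I_{g_0}=I_{f_0}$. Theorem \ref{thm:main} gives a global solution $g$ of the Fermi--Dirac equation. Its intensity is bounded on bounded time intervals. So is $A_g$, by \eqref{eq:Abd}, whose proof uses no lower bound on the data.

Let $f\ge0$ solve the linear equation obtained from \eqref{eq:RTA} by inserting the fields $(e_g,U_g)$, with datum $f_0$. Then $I_f$ and $I_g$ solve the same linear equation \eqref{eq:I} with the same datum, so they are equal. Thus $(e_f,U_f)=(e_g,U_g)$, and $f$ solves \eqref{eq:RTA}.

Now let $\operatorname{ess\,inf}I_{f_0}>0$, and let $f$ be any solution with $I_f$ bounded on $[0,T]$. For large $R$, the function $4R^{-4}I_f\one_{\{r\le R\}}$ is admissible and has the same energy--momentum tensor as $f$. Applying Lemma \ref{lem:b} and \eqref{eq:B} to it bounds $e\gamma^4$, and hence $A_f$. By \eqref{eq:I}, $I_f$ is then bounded below on $[0,T]$. So $\sfT_f$ stays in a compact set of positive definite matrices. By Lemma \ref{lem:landau}, the right-hand side of \eqref{eq:I} is Lipschitz in $I$ for the $L^\infty$ norm under such upper and lower bounds. Gr\"onwall's inequality shows that $I_f$ is unique, and $f$ is then determined by a linear equation.

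Finally, if all $x$-derivatives of $I_{f_0}$ are also bounded, Theorem \ref{thm:reg} applies to $g_0$ for every $j$. Therefore $\sfT_f=\sfT_g$ is smooth, and so are $\Theta$ and $U_f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW74} J. L. Anderson and H. R. Witting, A relativistic relaxation-time model for the Boltzmann equation, \emph{Physica} 74 (1974), 466--488.

\bibitem{BKLY26} G.-C. Bae, G. Ko, D. Lee and S.-B. Yun, Large amplitude problem of BGK model: relaxation to quadratic nonlinearity, \emph{SIAM J. Math. Anal.} 58 (2026), 1530--1570.

\bibitem{Bay84} G. Baym, Thermal equilibration in ultra-relativistic heavy-ion collisions, \emph{Phys. Lett. B} 138 (1984), 18--22.

\bibitem{BCNS12} A. Bellouquid, J. Calvo, J. Nieto and J. Soler, On the relativistic BGK-Boltzmann model: asymptotics and hydrodynamics, \emph{J. Stat. Phys.} 149 (2012), 284--316.

\bibitem{BNU15} A. Bellouquid, J. Nieto and L. Urrutia, Global existence and asymptotic stability near equilibrium for the relativistic BGK model, \emph{Nonlinear Anal.} 114 (2015), 87--104.

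\bibitem{CJS20} J. Calvo, P.-E. Jabin and J. Soler, Global weak solutions to the relativistic BGK equation, \emph{Comm. Partial Differential Equations} 45 (2020), 191--229.

\bibitem{CHS26} Y.-P. Choi, B.-H. Hwang and S. Song, Global mild solutions and the semiclassical limit for the Fermi--Dirac BGK model, arXiv:2609.08142.

\bibitem{CS26} Y.-P. Choi and S. Song, Global large-data solutions for the BGK equation with physical collision frequency in a slab, arXiv:2610.08658.

\bibitem{DHMNS14} G. S. Denicol, U. Heinz, M. Martinez, J. Noronha and M. Strickland, New exact solution of the relativistic Boltzmann equation and its hydrodynamic limit, \emph{Phys. Rev. Lett.} 113 (2014), 202301.

\bibitem{EM82} D. M. Eardley and V. Moncrief, The global existence of Yang--Mills--Higgs fields in 4-dimensional Minkowski space I, II, \emph{Comm. Math. Phys.} 83 (1982), 171--212.

\bibitem{FRS13} W. Florkowski, R. Ryblewski and M. Strickland, Testing viscous and anisotropic hydrodynamics in an exactly solvable case, \emph{Phys. Rev. C} 88 (2013), 024903.

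\bibitem{GS97} R. Glassey and J. Schaeffer, The ``two and one-half dimensional'' relativistic Vlasov Maxwell system, \emph{Comm. Math. Phys.} 185 (1997), 257--284.

\bibitem{GLPS88} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{HY19} B.-H. Hwang and S.-B. Yun, Anderson--Witting model of the relativistic Boltzmann equation near equilibrium, \emph{J. Stat. Phys.} 176 (2019), 1009--1045.

\bibitem{HY21} B.-H. Hwang and S.-B. Yun, Stationary solutions to the Anderson--Witting model of the relativistic Boltzmann equation in a bounded interval, \emph{SIAM J. Math. Anal.} 53 (2021), 730--753.

\bibitem{Jor61} K. J\"orgens, Das Anfangswertproblem im Gro{\ss}en f\"ur eine Klasse nichtlinearer Wellengleichungen, \emph{Math. Z.} 77 (1961), 295--308.

\bibitem{KWW19} A. Kurkela, U. A. Wiedemann and B. Wu, Flow in AA and pA as an interplay of fluid-like and non-fluid like excitations, \emph{Eur. Phys. J. C} 79 (2019), 965.

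\bibitem{Per89} B. Perthame, Global existence to the BGK model of Boltzmann equation, \emph{J. Differential Equations} 82 (1989), 191--205.

\bibitem{PP93} B. Perthame and M. Pulvirenti, Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model, \emph{Arch. Rational Mech. Anal.} 125 (1993), 289--295.

\end{thebibliography}

\end{document}
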